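\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\Mcal}{\mathscr M}
\newcommand{\Mbar}{\overline{\mathscr M}}
\newcommand{\Ccal}{\mathscr C}
\newcommand{\Acal}{\mathscr A}
\newcommand{\Bcal}{\mathscr B}
\newcommand{\Ocal}{\mathscr O}
\newcommand{\Ucal}{\mathscr U}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\Lau}{\mathsf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[subsection]
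\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Tautological Virtual Cycles over Smooth Curves]{Tautological Virtual Cycles of\\ Gauged Linear Sigma Models\\ over Smooth Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the narrow FJRW classes of every nondegenerate singularity, with every admissible symmetry group and in every genus, restrict to tautological classes on the moduli space of smooth curves. This is the push-forward form of the tautological virtual cycle conjecture of Fan, Jarvis and Ruan, for narrow sectors and away from the boundary.

The same result holds for a large class of Abelian gauged linear sigma models, including all complete intersections of nef divisors in smooth projective toric varieties. The proof uses neither semisimplicity nor a degeneration of the target.
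\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tautological classes have been part of quantum singularity theory since its first applications. Faber, Shadrin and Zvonkine \cite{FSZ} used tautological relations to prove Witten's $r$-spin conjecture, and Fan, Jarvis and Ruan \cite{FJR1} did the same for the $D$ and $E$ series. In the latter paper the authors conjectured that the virtual cycle of every singularity is tautological \cite[Conj.~2.4.3]{FJR1}. For the associated cohomological field theory, the expectation is that all of its classes lie in the tautological ring $RH^*(\Mbar_{g,n})$. Levine and Pandharipande \cite{LP} proposed the same for Gromov-Witten theory.

The Gauged Linear Sigma Model (GLSM) of \cite{FJR2} contains both FJRW-theory and the theory of toric complete intersections as phases, so for these targets the two questions are cases of a single one. Much is now known about individual models. For example, the Landau-Ginzburg/Calabi-Yau correspondence for the quintic has been established in all genera \cite{GJR}. Far less is known about the virtual cycle of a general model.

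The existing results on the tautological question all rely on some special feature of the target. In the concave case the virtual cycle is an Euler class. In the semisimple case one applies Teleman's theorem \cite{Tel}, which through mirror symmetry \cite{HLSW} covers most invertible polynomials with their \emph{maximal} group. For chain polynomials, Gu\'er\'e \cite{Gue} computed the product of the virtual cycle with $\lambda_g$. On the geometric side, Arg\"uz-Bousseau-Pandharipande-Zvonkine \cite{ABPZ} treated complete intersections in projective space, and Maulik-Ranganathan \cite{MR} treated varieties that degenerate into elementary pieces, among them complete intersections in many toric varieties. A general pair $(W,G)$ is neither concave nor semisimple, and it may be rigid.

In this article we remove all such assumptions, at the price of restricting to smooth curves. The question is far from vacuous there. Already $\Mcal_{12}$ carries an algebraic class which is not tautological, namely the bielliptic locus \cite{vZ}.

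\subsection{Brief description of the results}

Let $\Ccal_g^n$ be the $n$th fiber power of the universal curve over $\Mcal_g$. Its tautological ring is the subring of cohomology generated by the $\kappa$ classes, the cotangent classes $\psi_k$ and the diagonals. These rings are preserved by push-forward and pull-back along projections and diagonal maps, and they restrict onto $RH^*(\Mcal_{g,n})$.

\begin{thm}\label{thm:FJRW}
Let $W$ be a nondegenerate quasihomogeneous polynomial, $G$ an admissible group of diagonal symmetries, and $\gamma_1,\dots,\gamma_n\in G$ narrow elements. Then
\[
st_*[\mathscr W_{g,n}(\gamma_1,\dots,\gamma_n)]^{vir}\big|_{\Mcal_{g,n}}\in RH^*(\Mcal_{g,n}).
\]
\end{thm}

Ionel's vanishing theorem \cite{Ion} gives the following consequence.

\begin{cor}
For $g\ge1$, every narrow FJRW class of complex degree at least $g$ vanishes on $\Mcal_{g,n}$.
\end{cor}

For gauge groups of positive dimension we need a mild condition, which we call \emph{positivity} (Definition~\ref{def:positive}). It holds for all the pairs $(W,G)$ above and for all complete intersections of nef divisors in smooth projective toric varieties.

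\begin{thm}\label{thm:GLSM}
Consider a positive Abelian GLSM, and let $g\ge 2$. Let $Q$ be the stack of unpointed $0+$-stable LG-quasimaps of a fixed degree from smooth curves of genus $g$ to the critical locus. Let $Q^{(n)}$ be the $n$th fiber power of its universal curve, and let $\tau$ be a polynomial in the first Chern classes of the universal line bundles at the $n$ points. Then the push-forward of $\tau\cap[Q^{(n)}]^{vir}$ to $\Ccal_g^n$ is tautological.
\end{thm}

These theorems fall short of the full conjecture. They do not treat the boundary of $\Mbar_{g,n}$, the broad sectors, or the virtual cycle before push-forward. Section~\ref{sec:boundary} describes the cycles that stand in the way of extending our proof to the boundary.

\subsection{Method}

The proof has three ingredients.
\begin{enumerate}
\item \emph{Many cosections.} Each monomial of $W$ gives a cosection, and over smooth curves independent monomials give independent cosections. This lets us express the virtual cycle through intersections of strata of holomorphic differentials, subject to torsion conditions in the Jacobian (Section~\ref{sec:virtual}).
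\item \emph{Determinants.} A Fourier transform in the torsion conditions turns these intersections into products of determinants of twisted cohomology groups, indexed by the vertices of a lattice simplex. Linear algebra reduces us to empty simplices (Sections~\ref{sec:det} and \ref{sec:exchange}).
\item \emph{Vanishing.} The remaining classes lie above Harer's cohomological dimension, except for two simplices. Both exceptions come from smooth cubic threefolds, one of them Klein's, and they are handled by a computation in the Jacobian ring (Sections~\ref{sec:empty} and \ref{sec:induction}).
\end{enumerate}

Several ideas are borrowed. Comparing a cosection-localized cycle with a compactification and a reduced cycle at infinity is the strategy of Chen-Janda-Ruan \cite{CJR}. Writing virtual cycles by Segre classes goes back to Siebert \cite{Sie}. That the canonical linear system represents the determinant of twisted cohomology is an observation of Deligne \cite{Del}, and it also underlies Schoen's cycles \cite{Sch}. The partial fraction identity in Lemma~\ref{lem:exchange} is the relation of Orlik-Terao \cite{OT}.

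Chow groups have rational coefficients. All our stacks are quotient stacks, and we use the results of \cite{Ful} in their equivariant form.

\section{Brief Review of the Abelian GLSM}

\subsection{Input data}

We follow \cite{FJR2}. Let $G$ be a closed subgroup of $T=(\CC^*)^N$, acting on $V=\CC^N$, and let $\theta$ be a strongly regular character. Let $W$ be a $G$-invariant superpotential whose critical locus in $[V^{ss}(\theta)/G]$ is compact. We normalize the $R$-charges $q=(q_1,\dots,q_N)$ so that $W$ has degree one. The group $\Gamma=G\,\CC^*_R$ acts on the coordinates by characters $\chi_i$, and it has a character $\zeta$ with kernel $G$.

Write $M\subset\ZZ^N$ for the lattice of exponents of $G$-invariant Laurent monomials, $M^0\subset M$ for the sublattice where $\langle m,q\rangle=0$, and $\Acal\subset M$ for the set of exponents of $W$. A subset $I\subset\{1,\dots,N\}$ is \emph{semistable} if the points of $V$ with support $I$ are $\theta$-semistable. It is \emph{unbounded} if, in addition, some nonconstant $G$-invariant monomial involves only the variables in $I$.

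\begin{defn}\label{def:positive}
The model is \emph{positive} if
\begin{enumerate}
\item every nonconstant $G$-invariant monomial has positive $R$-charge, and
\item whenever $I$ is unbounded and $W|_{\CC^I}=0$, at least $|I|-\dim G$ of the partial derivatives of $W$ are not identically zero on $\CC^I$.
\end{enumerate}
\end{defn}

In the setting of Theorem~\ref{thm:FJRW} the $q_i$ are positive and the partial derivatives have an isolated common zero, so both conditions hold. From now on the model is positive.

\subsection{The moduli space over smooth curves}\label{sec:moduli}

Narrow FJRW classes agree, up to normalization, with the algebraic classes of Chang-Li-Li \cite{CLL}. For $g\le1$ all even cohomology of $\Mbar_{g,n}$ is tautological \cite{Kee,Pet}. So we assume $g\ge2$, and we put
\[
d=2g-2.
\]
The case $n=0$ of either theorem follows from the case $n=1$ of Theorem~\ref{thm:GLSM}, by multiplying by $\psi_1$ and pushing forward. So we also assume $n\ge1$.

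We treat the two theorems together. For Theorem~\ref{thm:FJRW}, let $\Mcal=\Mcal_{g,n}$, $\tau=1$ and $v_k=\Theta_k-q$, where $\gamma_k=\exp(2\pi i\Theta_k)$ with $\Theta_k\in(0,1)^N$. For Theorem~\ref{thm:GLSM}, let $\Mcal=\Ccal_g^n$ and $v_k=0$. In both cases $\langle m,v_k\rangle$ is an integer for $m\in M$, and it is nonnegative for $m\in\Acal$.

Let $\pi$ denote the coarse universal curve, with sections $y_k$ and dualizing sheaf $\omega$. A $\Gamma$-structure gives line bundles $L_1,\dots,L_N$ on the coarse curve such that
\begin{equation}\label{eq:relation}
L^{m}\Big(\sum_k\langle m,v_k\rangle y_k\Big)\otimes\omega^{-\langle m,q\rangle}
\end{equation}
is trivial for every $m\in M$. Let $S$ be the locus, in the product of the relative Picard schemes of the given degrees, where this holds. It is smooth and proper over $\Mcal$.

The stack $\Sf_T$ of tuples of line bundles with class in $S$ is isomorphic to $S\times BT$, since we can rigidify along $y_1$. Thus
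\[
A^*(\Sf_T)=A^*(S)[t_1,\dots,t_N],\qquad
t_i=y_1^*\Big(c_1(L_i)+\sum_kv_{ki}[y_k]-q_ic_1(\omega)\Big).
\]
Over $\Sf_T$ the bundle \eqref{eq:relation} is the pull-back of a line bundle $\LL_m$ with $c_1(\LL_m)=m\cdot t$. Trivializing the $\LL_m$ for $m\in M^0$ gives a $\Gamma$-gerbe $\Sf_\Gamma\to S$, and amounts to restricting $t$ to $\Lie\Gamma$. On $\Sf_\Gamma$ all the $\LL_m$ with $\langle m,q\rangle=1$ are one line bundle $\LL$. The complement of its zero section is the stack of $\Gamma$-structures. Orbifold structures at the marks change our push-forwards only by nonzero constants, which we ignore.

\subsection{Cosections}

Choose resolutions $R\pi_*L_i=[A_i\to B_i]$ by vector bundles on $\Sf_T$, with $A_i\neq 0$, and put $A=\bigoplus A_i$ and $B=\bigoplus B_i$. The stack of sections $x=(x_1,\dots,x_N)$ is the zero locus $Z\subset A$ of a section of $B$. Let $\mathfrak c\subset B|_Z$ be its normal cone.

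For each $m\in\Acal$, the differential of the monomial $x^m$ gives a cosection
\[
\sigma_m\colon B|_Z\longrightarrow\bigoplus_iR^1\pi_*L_i\longrightarrow\LL_m .
\]
Where the support of $x$ is semistable, $\sigma_m$ descends to the absolute obstruction sheaf. This is proved in \cite[\S3]{CLL} and \cite[\S6.1]{FJR2}, by arguments that apply to any invariant polynomial of degree one. By \cite[\S4]{KL}, the cone $\mathfrak c$ then lies set-theoretically in the kernel of each $\sigma_m$. The virtual cycle is obtained by localizing with respect to the combination $\sigma_W$ of the $\sigma_m$ given by the coefficients of $W$.

\section{Cycles of Differentials}

This section is independent of the GLSM. Cohomology has complex coefficients.

\subsection{The main technical theorem}

Let $\EE$ be the Hodge bundle. The canonical linear system $|K|=\PP(\EE)$ is the fiber of $\Sym^d\to\Pic^d$ over $\omega$. It is smooth of codimension $g-1$, and its normal bundle has class $\EE^\vee-\Ocal(1)$ in $K$-theory.

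\begin{defn}
A \emph{datum} consists of a finite Abelian group $D$, a finite family $(a_j)_{j\in J}$ in $D$ with $2\sum a_j=0$, and vectors $v_1,\dots,v_n\in\ZZ_{\ge0}^J$ with
\[
\sum_jv_{kj}a_j=0\ \text{ for all $k$},\qquad \sum_kv_k=d\cdot\one,\quad\text{where }\one=(1,\dots,1).
\]
\end{defn}

We grade $\CC[z_j\mid j\in J]$ by giving $z_j$ the weight $a_j$, and we call polynomials of weight zero \emph{invariant}. Thus each $z^{v_k}$ is invariant.

Choose a sufficiently divisible integer $\ell$. Choose a connected finite \'etale cover $\Bcal\to\Mcal_g$ over which $\Jac[\ell]$ is constant and $\Pic^1$ has a section $\lambda$ with $\lambda^d=\omega$. Let $\Ccal$ be the universal curve over $\Bcal$, and let $H=\Hom(\Jac[\ell],\CC^*)$, written additively.

Through the covering $[\ell]$, each $\xi\in H$ defines a rank-one local system $\Ucal_\xi$ on $\Jac$. These are trivialized along the zero section, they are multiplicative for the group law, and $\Ucal_\xi\otimes\Ucal_{\xi'}=\Ucal_{\xi+\xi'}$. We pull $\Ucal_\xi$ back to $\Ccal$ by $p\mapsto\Ocal(p)\otimes\lambda^{-1}$. Since $|K|$ lies over the zero section, it has a cycle class with twisted coefficients. Pulling this back to $\Ccal^d$ gives a symmetric class
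\[
\ve_\xi\in H^{d}(\Ccal^d,\Ucal_\xi^{\boxtimes d}).
\]

Given a datum, let $\phi_j\colon\Ccal^n\to\Ccal^d$ repeat the $k$th point $v_{kj}$ times. For $\alpha\in\Hom(D,H)$, put $\alpha_j=\alpha(a_j)$ and
\[
F_\alpha=\prod_{j\in J}\phi_j^*\ve_{\alpha_j}\in H^{d|J|}(\Ccal^n,\CC).
\]
The coefficients are trivial because each $z^{v_k}$ is invariant.

\begin{thm}\label{thm:main}
For every datum and every function $w\colon\Hom(D[2],H)\to\CC$, the class
\begin{equation}\label{eq:sum}
\sum_{\alpha\in\Hom(D,H)}w(\alpha|_{D[2]})\,F_\alpha
\end{equation}
pushes forward to a tautological class on $\Ccal_g^n$.
\end{thm}

Passing to a further cover only multiplies the push-forward by the degree, so we may enlarge $\ell$ at will. We will only apply the theorem with $w=1$, but the weights are needed for the induction.

The sums \eqref{eq:sum} have a geometric meaning. Suppose the $a_j$ generate $D$, and write $D=\ZZ^J/\Lambda$. Consider
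\[
\delta\colon\Ccal^n\to\Lambda\otimes\Jac,\qquad\delta=\sum_kv_k\otimes(y_k-\lambda).
\]
The kernel of $\Lambda\otimes\Jac\to\Jac^J$ is $\Jac[\ell]\otimes D$. So the preimage of $|K|^J$ in $\Ccal^n$ is the disjoint union of the $Y^\eta=\delta^{-1}(\eta)$, for $\eta\in\Jac[\ell]\otimes D$. Let $[Y^\eta]$ be the part of the refined pull-back of $|K|^J$ which is supported on $Y^\eta$.

The trivialization used to define $F_\alpha$ is the one that $\boxtimes_j\,\Ucal_{\alpha_j}$ acquires on the cover $\Lambda\otimes\Jac$. At the point $\eta$ it differs from the trivialization used to define the $\ve_{\alpha_j}$ by the monodromy $\langle\alpha,\eta\rangle$. Hence
\begin{equation}\label{eq:fourier}
F_\alpha=\sum_\eta\langle\alpha,\eta\rangle\,[Y^\eta].
\end{equation}
The pairing is perfect. Therefore the sums \eqref{eq:sum} span the same space as the classes $[Y^\eta]$ with $\eta\in\Jac[\ell]\otimes D[2]$.

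\subsection{Determinant identities}\label{sec:det}

Let $\Delta_\xi\in H^2(\Ccal^2,\Ucal_\xi\boxtimes\Ucal_{-\xi})$ be the class of the diagonal. In the next lemma, the arguments of a class indicate the factors from which it is pulled back.

\begin{lem}\label{lem:det}
Let $\xi\ne0$.
\begin{enumerate}
\item There is a constant $c$, independent of $\xi$, with
\[
\ve_\xi(p_1,\dots,p_d)\,\ve_{-\xi}(p'_1,\dots,p'_d)=c\sum_{s\in S_d}\prod_k\Delta_\xi(p_k,p'_{s(k)}).
\]
\item If $2\xi=0$, then $\ve_\xi=c(\xi)\sum\prod\Delta_\xi(p_k,p_l)$ for a constant $c(\xi)$. The sum is over the perfect matchings of $\{1,\dots,d\}$, and the product is over their pairs.
\item We have $\sum_{k=0}^d\ve_\xi(p_0,\dots,\widehat{p_k},\dots,p_d)\,\Delta_\xi(p_k,p')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The local system $\Ucal_\xi$ is nontrivial on the fibers of $\pi$. So its only direct image is $E_\xi=R^1\pi_*\Ucal_\xi$, which has rank $d$. Every class in the lemma is therefore a flat section over $\Bcal$ of a tensor product of copies of $E_{\pm\xi}$. Symmetric classes correspond to alternating tensors, and $\Delta_\xi$ is the tensor of Poincar\'e duality.

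In (2) both sides are sections of $\det E_\xi$, and the sum over matchings is a nonzero Pfaffian. In (3) the left side is a section of $\bigwedge^{d+1}E_\xi\otimes E_{-\xi}=0$.

In (1) both sides are sections of $\det E_\xi\otimes\det E_{-\xi}$. To compare them, set $p_k'=p_k$ and integrate over a fiber. The left side gives the self-intersection number of the preimage of $|K|$, which does not depend on $\xi$. The sum on the right gives $\sum_s(-d)^{\#\text{cycles of }s}=d!\neq0$.
\end{proof}

\subsection{Exchanging a differential}\label{sec:exchange}

Suppose the $a_j$ generate $D=\ZZ^J/\Lambda$. Put $b_j=2a_j$, and let $\Lambda'\subset\ZZ^J$ be the preimage of $D[2]$. Then $\one\in\Lambda'$, and $\ZZ^J/\Lambda'\cong2D$ is generated by the $b_j$.

\begin{lem}\label{lem:exchange}
Suppose that $m\in\QQ^J$ is integral on $\Lambda'$ and satisfies
\[
\sum_jm_j=1,\qquad|m_j|<1\ \text{ for all $j$},\qquad\langle m,v_k\rangle\ge0\ \text{ for all $k$}.
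\]
Then each sum \eqref{eq:sum} is a linear combination of such sums for data with the same $|J|$ and smaller $|2D|$.
\end{lem}

\begin{proof}
It suffices to treat $[Y]$, where $Y=Y^\eta$ and $\eta$ maps to zero in $\Lambda'\otimes\Jac$. On $Y$, the divisors $\sum_kv_{kj}y_k$ and $\sum_k\langle m,v_k\rangle y_k$ are all canonical. Let $\varphi_j$ and $\varphi$ be the corresponding pull-backs of $c_1(\Ocal(1))$ from $|K|$. Since $\pi^*\varphi_j=\sum_kv_{kj}[y_k]-c_1(\omega)$, and similarly for $\varphi$, we have $1+\varphi=\sum m_j(1+\varphi_j)$. Hence
\begin{equation}\label{eq:OT}
\frac1{\prod_i(1+\varphi_i)}=\sum_j\frac{m_j}{(1+\varphi)\prod_{i\ne j}(1+\varphi_i)}.
\end{equation}
By \cite[Prop.~6.1(a)]{Ful}, the class $[Y]$ is the part of the expected dimension of
\[
c(\EE^\vee)^{|J|}\prod_i(1+\varphi_i)^{-1}\cap s(Y,\Ccal^n).
\]

For each $j$ with $m_j\neq0$, replace the $j$th coordinate on $\Lambda'$ by $m$. This gives a new embedding $\Lambda\subset\Lambda'\subset\ZZ^J$ which fixes $\one$ and keeps the $v_k$ nonnegative. So it gives a new datum, with the same $\delta$ and the same $Y$. By \eqref{eq:OT}, $[Y]$ is a combination of the classes that the new data assign to $Y$. For each new group $D'$ we have $\Lambda'/\Lambda\subset D'[2]$. Thus $\eta$ is still of the allowed kind, and $|2D'|$ is at most the new index of $\Lambda'$, which is $|m_j|\,|2D|$.
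\end{proof}

For $\chi\in\Hom(2D,\QQ/\ZZ)$, let $\age(\chi)\in\ZZ$ be the sum of the representatives of the $\chi(b_j)$ in $[0,1)$. If $\age(\chi)=1$, these representatives form a vector $m$ as in the lemma. We call $b=(b_j)$ \emph{empty} if no character has age one. Equivalently, the standard simplex contains no point of the dual lattice of $\Lambda'$ other than its vertices. Adding the ages of $\chi$ and $-\chi$, we see that for empty $b$
\begin{equation}\label{eq:four}
\text{every nontrivial character of $2D$ is nonzero on at least four of the $b_j$.}
\end{equation}

\subsection{Empty simplices}\label{sec:empty}

Let $z^v$ run over the nonconstant invariant monomials. By linear programming duality we may define
\begin{align*}
\mu&=\max\Big\{\sum c_v\ \Big|\ c_v\ge0,\ \sum c_vv\le\one\Big\}\\
&=\min\Big\{\sum u_j\ \Big|\ u_j\ge0,\ \langle u,v\rangle\ge1\text{ for all }v\Big\}.
\end{align*}

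\begin{pro}\label{pro:empty}
Suppose that $a_1,\dots,a_\nu$ generate $D$, where $\nu\geq1$ and $2\sum a_j=0$. Suppose that $a_i+a_j\ne0$ for all $i$ and $j$, including $i=j$, and that $b$ is empty. Then either $\mu\le(\nu-2)/2$, or $(D,a)$ is, up to isomorphism and reordering, one of
\begin{equation}\label{eq:exceptions}
\big(\ZZ/11,\ (1,9,4,3,5)\big),\qquad\big(\ZZ/15,\ (1,13,4,7,5)\big).
\end{equation}
\end{pro}

All the $b_j$ are nonzero, so $\nu\ge4$ by \eqref{eq:four}. Nonconstant invariant monomials have degree at least three, so $\mu\le\nu/3$. This proves the proposition for $\nu\ge6$. The next three lemmas treat the remaining cases, under the same hypotheses.

\begin{lem}
If $\nu=4$, then $\mu\le1$.
\end{lem}

\begin{proof}
By White's classification of empty tetrahedra \cite{Whi,MS}, we may reorder so that $b_1+b_2=b_3+b_4=0$, and each $b_j$ generates $2D$. Then $s_1=a_1+a_2$ and $s_2=a_3+a_4$ have order two. Let $X$ be the nonempty set of characters of $D$ with $\chi(s_1)=\chi(s_2)=1/2$, and consider
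\[
2\sin(2\pi\chi(a_1))\sin(2\pi\chi(a_3))=\cos(2\pi\chi(a_1-a_3))-\cos(2\pi\chi(a_1+a_3)).
\]
Suppose this is positive for some $\chi\in X$. Replacing $\chi$ by $-\chi$ if necessary, the numbers $u_j=\chi(a_j)$ all lie in $(0,1/2)$ and have sum one. Each $\langle u,v\rangle$ is a positive integer, so $\mu\le1$.

Suppose it is never positive. The average of $\cos(2\pi\chi(e))$ over $X$ is $1$ for $e\in\{0,s_1+s_2\}$, is $-1$ for $e\in\{s_1,s_2\}$, and is $0$ otherwise. Because no $a_i+a_j$ vanishes, we have $a_1-a_3\notin\{s_1,s_2\}$ and $a_1+a_3\notin\{0,s_1+s_2\}$. So the displayed function has nonnegative average, and it must vanish on $X$. Then each $\chi\in X$ kills $b_1$ or $b_3$, and hence kills $2D$. It follows that $2D=\{0,s_1+s_2\}$, so all the $b_j$ are equal and of order two. Invariant monomials then have even degree, hence degree at least four, and again $\mu\le1$.
\end{proof}

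\begin{lem}
If $\nu=5$ and $\mu>3/2$, then $\mu=5/3$.
\end{lem}

\begin{proof}
Let $f$ be a generic linear combination of a finite generating set of nonconstant invariant monomials. Then $f$ is convenient and Newton nondegenerate, so it has an isolated singularity at $0$. We use the following facts about its Jacobian module $\Omega_f=\Omega^5/df\wedge\Omega^4$ \cite{SS,Sai}. The $V$-filtration of $\Omega_f$ is the Newton filtration, in which $z^v\,dz$ has the Newton order of $v+\one$. Its graded piece of degree $\beta$ is functorially a Hodge graded piece of the $e^{-2\pi i\beta}$-eigenspace of monodromy on vanishing cohomology. Complex conjugation and the logarithm of the unipotent monodromy give the symmetry $\beta\leftrightarrow5-\beta$ of the spectrum.

The dual group of $D$ preserves $f$. It acts on $dz$ through $\sum a_j$, which is a character with values $\pm1$. The corresponding isotypic part of the vanishing cohomology is therefore a direct summand over $\QQ$, compatibly with the monodromy and the mixed Hodge structure. So its spectrum is symmetric, and its monodromy has rational trace.

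This part of $\Omega_f$ is spanned by $dz$, of order $\mu$, and by the $z^v\,dz$ with $z^v$ nonconstant and invariant, of order at least $\mu+1>5/2$. So $\mu$ is the only spectral number which is at most $5/2$, and it is simple. By symmetry the spectrum is $\{\mu,5-\mu\}$, and $2\cos(2\pi\mu)$ is an integer. Since $3/2<\mu\le5/3$, we get $\mu=5/3$.
\end{proof}

\begin{lem}
If $\nu=5$ and $\mu=5/3$, then $(D,a)$ is one of \eqref{eq:exceptions}.
\end{lem}

\begin{proof}
The hypothesis means that there are weights $c_v\ge0$ on the invariant \emph{cubic} monomials with
\begin{equation}\label{eq:bary}
\sum c_vv=\one,\qquad\sum c_v=5/3.
\end{equation}
Call $b_j$ the \emph{value} of $z_j$. The three values in an invariant cubic have sum zero.

A character of $2D$ of order two would be nonzero on exactly four of the $b_j$, by \eqref{eq:four}. Every invariant cubic would then contain the fifth variable, contradicting \eqref{eq:bary}. So $r=|2D|$ is odd, and $D=2D\times D[2]$.

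\emph{No two values are opposite.} Suppose $b_4+b_5=0$, so that $b_1+b_2+b_3=0$. By \eqref{eq:four}, $b_4$ generates $2D$, and we identify $2D$ with $\ZZ/r$ so that $b_4=1$.

If $r=3$, four variables have the same value and the other one, $z_i$, has the opposite value. The only possible cubic containing $z_i$ is $z_i^3$, so $a_i$ has no $2$-torsion component. The other four $a_j$ must then have nonzero $2$-torsion components, so the invariant cubics in those variables are squarefree. By \eqref{eq:bary}, all four squarefree cubics are invariant. This forces the four $2$-torsion components to vanish, a contradiction.

Let $r\ge5$. Since some cubic contains $z_4$, one of $b_1,b_2,b_3$ lies in $\{1,-\frac12,-2\}$. Since some cubic contains $z_5$, one of them lies in $\{-1,\frac12,2\}$. For $r>5$ these two sets are disjoint, and the two values are not opposite, because the third is nonzero. So, up to order and multiplication by a unit, $b$ is one of
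\[
(1,1,2,-1,-3),\qquad(2,2,1,-2,-3),\qquad(2,-1,4,-2,-3).
\]
For $r=5$, the triple $(b_1,b_2,b_3)$ is $\pm(1,2,2)$ or $\pm(1,1,3)$, and these give the first two cases.

If two variables share a value $e$, then by \eqref{eq:bary} some cubic has degree at least two in them, so $-2e$ is also a value. This excludes the first case, and the second unless $r=5$. If $r=5$, the second case is $(2,2,2,1,3)$, and every cubic involving the value $2$ has values $(2,2,1)$. These cubics have total weight $3/2$, which is too much for the variable of value $1$. In the third case, with $r\ge7$, the only cubic containing $z_1$ is $z_1z_2^2$. It has weight one, which is too much for $z_2$.

\emph{Conclusion.} Since no two values are opposite, no three distinct variables have values with sum zero. Suppose that some $-2b_j$ is not a value. Then $z_j$ occurs only in cubics $z_i^2z_j$ with $i\neq j$, and $i$ is unique. That cubic has weight one, which is too much for $z_i$. So the set of values is stable under multiplication by $-2$, and a value whose order is not three is taken only once.

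An orbit of this multiplication has length $1$, $3$, $4$ or $5$, and length one means order three. If all values have order three, then $2D$ is not cyclic, since five equal values do not have sum zero. In a quotient $(\ZZ/3)^2$, two of the five values lie on one of the four lines, contradicting \eqref{eq:four}. An orbit of length three consists of elements of order nine. The other two values then generate a proper subgroup, again contradicting \eqref{eq:four}. An orbit of length four gives $b=(e,-2e,4e,-8e,5e)$ with $e$ of order $15$. An orbit of length five gives $b=(e,-2e,4e,-8e,16e)$ with $11e=0$.

In the last two cases, define a permutation $j\mapsto j'$ by $b_{j'}=-2b_j$. The only possible invariant cubics are the $z_j^2z_{j'}$, and \eqref{eq:bary} forces each to have weight $1/3$. So $a_{j'}=-2a_j$ for all $j$. Hence $D=2D$, and $(D,a)$ is isomorphic to $(2D,b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:induction}

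We use induction on $\nu=|J|$, and for fixed $\nu$ on $|2D|$. The case $\nu=0$ is trivial.

Two remarks will be used repeatedly. First, the part of \eqref{eq:sum} where $\alpha$ kills a given subgroup is a sum of the same kind for the quotient group. Second, we may replace $D$ by the subgroup $D_0$ generated by the $a_j$. Indeed, we can assume $w=\langle\,\cdot\,,\eta\rangle$ with $\eta\in\Jac[\ell]\otimes D[2]$. Then the sum over the extensions of $\alpha|_{D_0}$ vanishes unless $\eta\in\Jac[\ell]\otimes D_0[2]$.

\emph{Case 1: some $a_i$ is zero.} The class $\ve_0$ is tautological, by the Porteous formula for the evaluation of $\EE$ on a divisor of degree $d$. Removing this factor lowers $\nu$. As a consequence, in all the other cases we may freely omit the terms with $\alpha_i=0$, for any set of indices $i$, by inclusion-exclusion.

\emph{Case 2: some $a_i+a_j$ is zero.} We keep the terms with $\alpha_i\ne0$, and we apply Lemma~\ref{lem:det}(1) if $i\ne j$, or Lemma~\ref{lem:det}(2) if $i=j$. A product of twisted diagonals is the push-forward, from a partial diagonal of $\Ccal^n$, of a signed monomial in the $\psi$ classes. On that partial diagonal, the remaining factors of $F_\alpha$ form the class $F'_\alpha$ of a datum indexed by $J\smallsetminus\{i,j\}$. Neither the diagonal nor the monomial depends on $\alpha$. When $i=j$, the constant $c(\alpha_i)$ depends only on $\alpha|_{D[2]}$, so it can be absorbed into $w$. Now apply the induction hypothesis to $F'$, for the groups $D$ and $D/\langle a_i\rangle$.

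\emph{Case 3: $b$ is not empty.} Apply Lemma~\ref{lem:exchange}.

If none of these cases occurs, Proposition~\ref{pro:empty} leaves two more.

\emph{Case 4: $\mu\le(\nu-2)/2$.} The class $F_\alpha$ is pulled back from $\Ccal^{n'}$, where $n'\le d\mu$ is the number of nonzero $v_k$. The mapping class group has virtual cohomological dimension $4g-5=2d-1$ \cite{Har}. So the cohomology of $\Ccal^{n'}$ vanishes above degree $2d-1+2n'\le d\nu-1$, and $F_\alpha=0$.

\emph{Case 5: $(D,a)$ is one of \eqref{eq:exceptions}.} We keep the terms with all $\alpha_j\neq0$. Let $f$ be the invariant cubic
\[
z_1^2z_2+z_2^2z_3+z_3^2z_4+z_4^2z_5+z_5^2z_1\quad\text{or}\quad z_1^2z_2+z_2^2z_3+z_3^2z_4+z_4^2z_1+z_5^3,
\]
respectively. The squarefree monomials form a basis of its Jacobian ring \cite{Kre}, and the only invariant ones are $1$ and $z_1\cdots z_5$.

Write $F_\alpha=\langle z^{v_1},\dots,z^{v_n}\rangle$. Set the bracket equal to zero if $\sum v_k\ne d\cdot\one$, and extend it multilinearly to invariant polynomials. Let $\langle P_1,\dots,P_n\rangle^{(k)}$ be the push-forward to $\Ccal^n$ of $\langle P_1,\dots,P_n,f,\dots,f\rangle$, with $k$ copies of $f$.

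Let $h$ be a monomial of weight $a_i$, placed at the first point, and let $P_2,\dots,P_n$ be invariant monomials. If $hP_2\cdots P_n=z_i\,z^{d\cdot\one}$, apply Lemma~\ref{lem:det}(3) to the $d+1$ occurrences of $z_i$, with $p'=y_1$, and multiply by the classes $\ve_{\alpha_j}$ of the other variables. We obtain
\[
\sum_{l\ge2}(\Delta_{1l})_*\langle P_2,\dots,h\,\partial_iP_l,\dots,P_n\rangle=\psi_1\langle\partial_ih,P_2,\dots,P_n\rangle,
\]
where $\Delta_{1l}$ is the inclusion of $\{y_1=y_l\}$. In any other multidegree both sides vanish. Use this identity with $k+1$ further points carrying $f$, and push forward along them:
\begin{multline*}
(k+1)\langle h\,\partial_if,P_2,\dots,P_n\rangle^{(k)}=\psi_1\langle\partial_ih,P_2,\dots,P_n\rangle^{(k+1)}\\
-\sum_{l=2}^n(\Delta_{1l})_*\langle P_2,\dots,h\,\partial_iP_l,\dots,P_n\rangle^{(k+1)}.
\end{multline*}
The total degree of the displayed entries is smaller on the right, and the coefficients do not depend on $\alpha$. So we can successively remove all elements of the Jacobian ideal from the entries. This reduces the theorem to data in which each $z^{v_k}$ is $1$, or $z_1\cdots z_5$, or a monomial of $f$.

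For such data, take
\[
m=\tfrac1{11}(1,-2,4,3,5)\quad\text{or}\quad m=\tfrac1{15}(1,-2,4,7,5),
\]
respectively. The vector $m$ lifts a character of $D=2D$, its entries have sum one, and its values on the exponents of $f$ are $0,0,1,1,1$. So Lemma~\ref{lem:exchange} applies, and the induction is complete. \qed

\section{The Virtual Cycle}\label{sec:virtual}

We return to the notation of Section~\ref{sec:moduli}.

\subsection{Reduced cycles}

For $J\subset\Acal$, let $\rho_J\in A^*(A)=A^*(S)[t]$ be the part of codimension $\rk B-|J|$ of
\[
c(B)\prod_{m\in J}(1+m\cdot t)^{-1}\cap s(Z,A).
\]
In particular $\rho_\emptyset=e(B)$. Consider an open set of semistable points on which the $\sigma_m$, for $m\in J$, are linearly independent along $Z$. There $\rho_J$ is the intersection of $\mathfrak c$ with the zero section of their common kernel \cite[Prop.~6.1(a)]{Ful}.

For $I\subset\{1,\dots,N\}$, define a simplicial complex $K_I$ with vertices in $\Acal$ as follows. A set $J$ is a simplex if each of its monomials has degree at most one in the variables outside $I$, and no two of them contain the same variable outside $I$. Note that $K_I\subset K_{I'}$ when $I\subset I'$. Let $U_I\subset A$ be the open set where $x_i\ne0$ for all $i\in I$.

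\begin{lem}\label{lem:indep}
If $J$ is a linearly independent simplex of $K_I$, then the $\sigma_m$, for $m\in J$, are linearly independent at each point of $Z\cap U_I$.
\end{lem}

\begin{proof}
Enlarging $I$, we may assume it is the support of the point $x$. By Serre duality, it suffices to check that the differentials of the monomials are independent at a general value of $x$. The curve is irreducible, so this value has support exactly $I$. There, a monomial in the variables of $I$ has differential a nonzero multiple of $\sum m_i\,dx_i/x_i$. The other monomials of $J$ have differentials which are nonzero multiples of distinct $dx_i$ with $i\notin I$.
\end{proof}

Put
\[
\Lau=\big(H^*(\Mcal)/RH^*(\Mcal)\big)\otimes\QQ[t_1^{\pm1},\dots,t_N^{\pm1}].
\]
The \emph{polar set} of a Laurent monomial is the set of $i$ for which $t_i$ has negative exponent. Let $\Lau_I\subset\Lau$ be the $\QQ[t]$-submodule spanned by the monomials whose polar set does not contain $I$. The class $\tau\rho_J/e(A)$ is a Laurent polynomial with coefficients in $A^*(S)$. Pushing forward to $\Mcal$, we obtain an element $R_J\in\Lau$.

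\begin{pro}\label{pro:polar}
If $I$ is semistable and $J$ is a linearly independent simplex of $K_I$, possibly empty, then $R_J\in\Lau_I$.
\end{pro}

\begin{proof}
The Chow ring of $U_I$ is that of the fiber product of the bundles $\PP(A_i)\to S$, $i\in I$, with the variables $t_i$, $i\notin I$, adjoined. By the projective bundle formula, the coefficients of $R_J$ modulo $\Lau_I$ are the push-forwards from this fiber product of the coefficients of
\begin{equation}\label{eq:coeff}
\tau\rho_J\prod_{i\in I}t_i^{k_i}\Big/\prod_{i\notin I}e(A_i),\qquad k_i\ge0.
\end{equation}

Suppose that $m\in J$ involves a variable $x_i$ with $i\notin I$. By Lemma~\ref{lem:indep} and the excess intersection formula, $(m\cdot t)\rho_J=\rho_{J\smallsetminus m}$ on $U_I$. Multiplication by $m\cdot t$ is injective on $\Lau/\Lau_I$, as one sees from the highest power of $t_i$. So we may assume $J\subset M_I=M\cap\ZZ^I$.

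Let $P_I\subset\prod_{i\in I}\PP(A_i)$ be the zero locus of the section of $\bigoplus_{i\in I}B_i$. It parametrizes a point of $S$ together with effective divisors $Z_i$ such that $\Ocal(Z_i)\cong L_i$, for $i\in I$. So it also embeds in the smooth stack $S\times_\Mcal\prod_{i\in I}\Sym^{\deg L_i}$. Map this stack to $(\Sym^d)^J\times\Jac^{|I|-|J|}$. On the first factors use the divisors $\sum m_iZ_i+\sum\langle m,v_k\rangle y_k$, for $m\in J$. On the others use products of the $\Ocal(Z_i)\otimes L_i^{-1}$, with exponents that complete $J$ to a basis of $\QQ^I$. Isogenies are \'etale, so $P_I$ is open and closed in the preimage of $|K|^J\times0$. Let $[P_I]$ be the corresponding part of the refined pull-back.

A refined pull-back depends only on the Fulton canonical class of its support and on the $K$-class of the virtual tangent bundle \cite[Ex.~4.2.6, Prop.~6.1(a)]{Ful}. On $P_I$ we have
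\[
T_{\PP(A_i)/S}-B_i=R\pi_*\Ocal(Z_i)-\Ocal=\pi_*\Ocal_{Z_i}(Z_i)-\EE^\vee,
\]
and the bundles $\Ocal(1)$ on the copies of $|K|$ pull back to the $\LL_m$. Adding the zero sections of the $B_i$ for $i\notin I$, we conclude that
\[
\rho_J=[P_I]\cdot\prod_{i\notin I}e(B_i)\qquad\text{on }U_I .
\]

Let $Y\subset\prod_{i\in I}\Sym^{\deg L_i}$ be the locus where \eqref{eq:relation}, with $L_i=\Ocal(Z_i)$, is trivial for all $m\in M_I$. Since $\theta$ is strongly regular, $\ZZ^I/M_I$ has finite index in $\ZZ^N/M$. This has two consequences.

First, $P_I\to Y$ is finite \'etale of constant degree. Write $M_I=M'\oplus M''$, where $M'$ is the saturation of the span of $J$. Using $J$ and a basis of $M''$, we see that $Y$ is open and closed in a preimage of $|K|^J\times0$, and it carries a class $[Y]$. We have $T_{S/\Mcal}=(\EE^\vee)^{\oplus\dim G}$ and $\rk M_I=|I|-\dim G$, so the virtual tangent bundles agree. Thus $[P_I]$ is the pull-back of $[Y]$.

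Second, over $P_I$ each $c_1(L_i)$ is a rational combination of the $[Z_j]$, the $[y_k]$ and $c_1(\omega)$, plus a class from the base. Restricting to $y_1$ shows that the latter is a tautological divisor plus a linear form in the $t_j$, $j\notin I$. Now order the points of the divisors $Z_i$. By Grothendieck-Riemann-Roch, the classes $\tau$, $t_i$ for $i\in I$, and $e(B_i)/e(A_i)$ for $i\notin I$ all have tautological coefficients.

It remains to show that $[Y]$ is tautological, once the points are ordered. It is a product of two factors. The factor coming from $M''$ is a product of pull-backs of the zero section of $\Jac$. Each of these is a multiple of the $g$th power of a tautological divisor \cite{Hai}. The factor coming from $M'$ is the class $[Y^0]$ of \eqref{eq:fourier}, for the datum with $\Lambda=\Hom(M',\ZZ)\subset\ZZ^J$. Here a mark $y_k$ carries the vector $(\langle m,v_k\rangle)_{m\in J}$, a point of $Z_i$ carries $(m_i)_{m\in J}$, and $\one\in\Lambda$ is the image of $q$. This factor is tautological by Theorem~\ref{thm:main}. So the coefficients of \eqref{eq:coeff} have tautological push-forwards.
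\end{proof}

\subsection{Compactification}

Let $\vartheta$ be a lift of $\theta$ to $\Gamma$, multiplied by a large power of $\zeta$. Consider the total space of $A\oplus\LL$ over $\Sf_\Gamma$, with coordinates $(x,u)$. A point is $\vartheta$-semistable exactly when the support of $x$ is semistable and either $u\ne0$ or the support is unbounded. Such points have finite stabilizers. By Definition~\ref{def:positive}(1), the $\chi_i$ and $\zeta$ lie in an open half-space. So the $\vartheta$-semistable locus $\overline X$ is a bundle of proper toric Deligne-Mumford stacks over $S$. Let $X_\infty\subset\overline X$ be the divisor $u=0$. The part of $Z$ where $u\neq0$ is the stack of LG-quasimaps with smooth domain.

\begin{lem}\label{lem:compact}
The image of the virtual cycle in $A_*(\overline X)$ is $\rho_\emptyset-\rho_{\{m\}}|_{X_\infty}$, for any $m\in\Acal$. If $X_\infty$ is empty, the second term is omitted.
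\end{lem}

\begin{proof}
The cosection $\sigma_W\colon B|_Z\to\LL$ vanishes exactly where $x$ maps into the critical locus of $W$. A critical point cannot have unbounded support, since an invariant monomial would be unbounded on its $\CC^*_R$-orbit. So $\sigma_W$ is surjective along $X_\infty$.

We follow the definition in \cite[\S2]{KL}, one component of $\mathfrak c$ at a time. A component over the zero locus of $\sigma_W$ contributes equally to the localized cycle and to $\rho_\emptyset$. For any other component, after a modification $\sigma_W$ becomes a surjection onto $\LL(-E)$, where $E$ is a Cartier divisor over that zero locus. Let $\rho$ be the intersection of the proper transform with the zero section of the kernel. The contribution to $\rho_\emptyset$ is $(c_1(\LL)-E)\cap\rho$, and the contribution to the localized cycle is $-E\cap\rho$. Finally, $c_1(\LL)$ is cut out by $u$. Summing $\rho|_{u=0}$ over the components gives $\rho_{\{m\}}|_{X_\infty}$, because $\LL_m=\LL$ on $\Sf_\Gamma$.
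\end{proof}

Let $\Res$ be the Jeffrey-Kirwan residue on $\Lie\Gamma$ for the chamber of $\vartheta$ \cite{BV,SV}. As a linear functional on $\QQ[t^{\pm1}]$, it depends only on the restriction to $\Lie\Gamma$. It vanishes outside degree $-\dim\Gamma$, and on every monomial whose polar set is not unbounded. Suitably normalized, $\gamma\mapsto\Res(\gamma/e(A))$ computes integrals over a fiber of $X_\infty$.

The same formula computes the push-forward along $X_\infty\to S$. Indeed, it is $A^*(S)$-linear and kills the linear and Stanley-Reisner relations, so it is defined on $A^*(X_\infty)$. This ring is generated over $A^*(S)$ by the polynomials in $t$ of degree at most the fiber dimension, and on these the formula is correct. Likewise, push-forward along $\overline X\to S$ is given by the residue of $\gamma/(e(A)c_1(\LL))$. Only the monomials of $\gamma/e(A)$ with semistable polar set contribute to it.

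\subsection{Proof of Theorems~\ref{thm:FJRW} and \ref{thm:GLSM}}

By Proposition~\ref{pro:polar}, no monomial of $R_\emptyset$ has a semistable polar set. So the first term in Lemma~\ref{lem:compact} makes a tautological contribution. We may assume that $X_\infty$ is nonempty, and we must show that
\begin{equation}\label{eq:goal}
\Res R_{\{m\}}=0.
\end{equation}
The left side does not depend on $m\in\Acal$.

Consider the Koszul complex $\Lau\otimes\bigwedge^\bullet M^0_\QQ$, whose differential is minus the contraction with $t$. For an oriented simplex $J=(m_0,\dots,m_k)$ with vertices in $\Acal$, put
\[
\Phi(J)=R_J\otimes o_J,\qquad o_J=(m_1-m_0)\wedge\dots\wedge(m_k-m_0).
\]
From the definition of $\rho_J$ we see that $\rho_{J\smallsetminus m_j}-(m_j\cdot t)\rho_J$ is independent of $j$. For $k\ge1$ we also have
\[
\sum_j(-1)^jo_{J\smallsetminus m_j}=0,\qquad\sum_j(-1)^j(m_j\cdot t)\,o_{J\smallsetminus m_j}=-\iota_t\,o_J.
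\]
Hence $\Phi$ is a chain map. If $J$ is linearly dependent, then $o_J=0$, since $\Acal$ lies in the hyperplane $\langle m,q\rangle=1$. So by Proposition~\ref{pro:polar}, $\Phi$ carries the chains of $K_I$ into $\Lau_I\otimes\bigwedge^\bullet M^0_\QQ$ whenever $I$ is semistable.

Let $\Pi=\{e\in\RR_{\ge0}^N\mid\sum e_i\chi_i=\vartheta\}$. This is a polytope whose faces $\Pi_I$ are indexed by the unbounded sets $I$, and $\dim\Pi_I=|I|-\dim G-1$. If $W|_{\CC^I}\ne0$, then $K_I$ is a cone. Otherwise, by Definition~\ref{def:positive}(2), it is a join of at least $|I|-\dim G$ nonempty finite sets. In both cases its reduced homology vanishes in degree $\dim\Pi_I-1$. By induction on dimension, there is an augmentation-preserving chain map $\Psi$ on the cellular chains of $\Pi$ which sends each $\Pi_I$ to a chain in $K_I$.

The composition $\Phi\circ\Psi$ is then a cocycle, of total degree $p-k=0$, in the bounded double complex
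\[
\bigoplus_{\dim\Pi_I=p}\Lau_I\otimes{\textstyle\bigwedge^k}M^0_\QQ,
\]
whose differentials are the cellular coboundary and the Koszul differential.

In the cellular direction this complex splits according to Laurent monomials. Consider a monomial with polar set $I_0$. If $I_0$ is unbounded, its summand computes $H^*(\Pi,\Pi_{I_0})=0$. Otherwise the monomial lies in every $\Lau_I$ that occurs, and its summand computes $H^*(\Pi)$. Let $\Lau'\subset\Lau$ be the span of the monomials of this second kind. Then the inclusion of $\Lau'\otimes\bigwedge^\bullet M^0_\QQ$, as constant $0$-cochains, is a quasi-isomorphism.

So $\Phi\circ\Psi$ differs by a coboundary from a constant cochain with value in $\Lau'$. Its value at a vertex of $\Pi$ therefore lies in
\[
\Lau'+\sum_{m\in M^0}(m\cdot t)\,\Lau,
\]
and this space is killed by $\Res$. But that value is a combination of the $R_{\{m\}}$ whose coefficients have sum one. This proves \eqref{eq:goal}, and with it both theorems. \qed

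\section{Examples}

\subsection{Singularities}

\begin{exa}
With no marked points, the FJRW class of $(W,G)$ has degree $\hat c\,(g-1)$, where $\hat c$ is the central charge. The tautological ring of $\Mcal_g$ vanishes in degrees at least $g-1$ \cite{Loo}. So the class vanishes on $\Mcal_g$ whenever $\hat c\ge1$. Harer's bound alone gives this only for $\hat c\ge2$.
\end{exa}

\begin{exa}
Let $W$ be invertible, and let $J=\Acal$ and $I=\{1,\dots,N\}$. The datum in the proof of Proposition~\ref{pro:polar} then has $D=G_{\max}/G$. So the torsion conditions measure how far $G$ is from the maximal group. For the Klein cubic with $G=\ZZ/3$ we have $D=\ZZ/11$, and the first exceptional case in \eqref{eq:exceptions} really occurs.
\end{exa}

\subsection{Toric complete intersections}

Let $X$ be the complete intersection of general sections $F_1,\dots,F_s$ of nef line bundles on a smooth projective toric variety. Take $W=\sum p_jF_j$ in the geometric phase, with $R$-charge one on the $p_j$ and zero on the toric coordinates.

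A nonconstant invariant monomial must contain some $p_j$, so Definition~\ref{def:positive}(1) holds. An unbounded set $I$ contains some $p_j$ and the support of a point of the toric variety. Nef line bundles on a toric variety are base point free, so $F_j$ has a monomial with that support, and $W|_{\CC^I}\ne0$. Hence the model is positive. By \cite{CJW}, its virtual cycle agrees up to sign with that of quasimaps to $X$.

\begin{cor}
For every such $X$ and every $g\ge2$, the virtual cycle of unpointed $0+$-stable quasimaps to $X$, with any insertion $\tau$ as in Theorem~\ref{thm:GLSM}, pushes forward to a tautological class on $\Ccal_g^n$.
\end{cor}

No triangulation of the Newton polytopes is required. In particular, the bielliptic class on $\Mcal_{12}$ is not a linear combination of such classes and FJRW classes.

\subsection{The boundary}\label{sec:boundary}

Smoothness of the curve is essential in two places. One is Lemma~\ref{lem:indep}, since on a reducible curve different coordinates may vanish on different components. The other is Case 4 of Section~\ref{sec:induction}, which proves that certain classes vanish but gives no formula for their extensions to $\Mbar_{g,n}$.

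For example, let $D=(\ZZ/5)^2$ and
\[
a=\big((1,0),\ (0,1),\ (4,4),\ (1,2),\ (3,4),\ (1,4)\big).
\]
This arises from $W=x_1^5+\dots+x_6^5$, with $G$ the kernel of the map $(\ZZ/5)^6\to D$ defined by $a$. No two of the $a_j$ are opposite, and $b$ is empty, so only Case 4 applies. We do not know whether the FJRW classes of this pair are tautological on $\Mbar_{g,n}$.

\end{document}
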